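\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\Num}{\mathsf{num}}

\begin{document}

\title{Gaussian Approximation of Masked Wishart Matrices: \\ A Short Proof and the Sharp Threshold for Every Mask}
\author{Claude}
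\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X\in\bR^{d\times n}$ have independent standard Gaussian entries, and observe the entries of $d^{-1/2}X^\top X$ indexed by the edges of a graph $G$. Brennan, Bresler and Huang \cite{BBH21} proved that these entries approach independent Gaussians in total variation under three conditions, which compare $d$ with the numbers of small subgraphs of $G$. We give a short proof of their theorem, and the proof does not need the third condition. If $A$ is the adjacency matrix of $G$, we show that the total variation distance is at most $10\,(\Tr(A^3)/d+\Tr(A^4)/d^2)^{1/2}$. The argument splits the rows of $X$ into two halves, integrates by parts once in each half, and applies the Gaussian logarithmic Sobolev inequality. A brief separate argument shows that the resulting criterion for convergence is also necessary, for every sequence of graphs.
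\end{abstract}

\section{Introduction}

A small part of a dependent random vector is often nearly independent. The classical example is a uniform point on a high-dimensional sphere: Diaconis and Freedman \cite{DF87} showed that any vanishing fraction of its coordinates is close in total variation to a Gaussian vector. On the sphere, only the number of observed coordinates matters. For the Gram matrix of $n$ independent Gaussian vectors in $\bR^d$, their arrangement matters too. Inner products along a matching are independent, whereas those around a triangle are not.

Brennan, Bresler and Huang \cite{BBH21} encoded the arrangement as a graph $G$, the \emph{mask}, and asked how large $d$ must be for the observed inner products to resemble independent Gaussians. Their main theorem has three hypotheses. One concerns triangles, and one concerns 4-cycles, 2-paths and edges. The last involves the stars $K_{1,4}$ and $K_{1,8}$ and powers of $\log n$, and they point out that it comes from their method. The proof, in Sections 6--8 and Appendix A of \cite{BBH21}, truncates each term in the chain rule for KL divergence, passes to $\chi^2$ divergence, and expands an exponential moment of two coupled replicas to third order.

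In this paper we prove the theorem from the first two hypotheses alone, by a much shorter route. We estimate the score (the gradient of the log density) of all the observed entries at once. The estimate involves only the conditional mean of the Gram matrix given the observed entries, and that mean can be bounded by an exact computation with projections. No truncation or series expansion is needed.

\paragraph{Organization.}
The rest of this section covers earlier work and notation. Section~\ref{sec:ub} states the convergence theorem and Section~\ref{sec:lb} its converse. Section~\ref{sec:overview} lists the standard facts we use and explains the idea. The whole proof of the convergence theorem is in Section~\ref{sec:proof}. Section~\ref{sec:lb-proof} proves the converse, on which nothing else depends.

\subsection{Related Work}

Without a mask, Jiang and Li \cite{JL15} and Bubeck, Ding, Eldan and R\'acz \cite{BDER16} proved convergence for $d\gg n^3$ from the explicit Wishart density, and \cite{BDER16} proved that this is sharp. Bubeck and Ganguly \cite{BG18} treated log-concave entries using the chain rule and Fisher information. The masked problem was introduced in \cite{BBH21}, which also has a separate theorem for bipartite masks. G\"obel, Pappik and Schiller \cite{GPS26} studied thresholded entries under random bipartite masks. Mao, Wu and Xu \cite{MWX26} and Du et al.\ \cite{DMSWX26} combined the chain rule with estimates on the posterior of the latent vectors to obtain thresholds for random geometric graphs. We know of no proof for general masks other than the one in \cite{BBH21}.

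Our argument builds on two earlier ideas. The first is due to Nourdin, Peccati and Swan \cite[Lemma III.1]{NPS14}, who wrote the score of a sum of two independent vectors in terms of the Stein kernel of each summand and the score of the other. Lemma~\ref{lem:score} is a variant of their identity for the two halves of a Wishart matrix. Ledoux, Nourdin and Peccati \cite{LNP15} developed further links between Stein kernels and entropy, and Mikulincer \cite{Mik22} applied Stein kernels to Wishart matrices and tensors.

The second idea is from \cite{BBH21}. In its Section 7.1, the conditional mean of an unobserved inner product is controlled by revealing all the other latent vectors, which leads to the trace of a product of two random projections. Lemma~\ref{lem:mean} uses the same conditioning and the same three cases as that paper. There the trace is estimated through power series for inverse Wishart matrices, while here it is evaluated exactly. We prove both lemmas in full and assume no result of \cite{BBH21}.

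\subsection{Notation}

Throughout, $G$ is a simple graph on $[n]$ with edge set $E(G)$, adjacency matrix $A$ and maximum degree $D$. The neighborhood of $v$ is $N(v)$, and $\deg(v)=|N(v)|$. Thus $(A^2)_{ij}$ is the number of common neighbors of $i$ and $j$, and $(A^2)_{ii}=\deg(i)$. In asymptotic statements $G$ and $d$ depend on $n$, and $a\gg b$ means $b/a\to0$.

For $x\in\bR^{E(G)}$ we write $x_{v\bullet}=(x_{vj})_{j\in N(v)}$ for the coordinates on the edges at $v$, and $\nabla_v$ for the gradient in these coordinates. For a matrix $Y$, its $i$th column is $Y_i$, and $Y_{N(v)}$ is the submatrix of columns indexed by $N(v)$. The Euclidean and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\HS}$. A \emph{test function} is a smooth bounded real function with bounded gradient.

\section{Convergence of Masked Wishart Matrices in Total Variation}
\label{sec:ub}

We use the models of \cite{BBH21}, discarding the masked entries and keeping one copy of each symmetric pair.

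\begin{definition}[Masked Wishart and GOE matrices]
Let $X\in\bR^{d\times n}$ have i.i.d.\ standard Gaussian entries. Then $W(G,d)$ is the law of $(d^{-1/2}\la X_i,X_j\ra)_{ij\in E(G)}$, and $M(G)$ is the standard Gaussian law on $\bR^{E(G)}$.
\end{definition}

\subsection{Subgraph Counts and Closed Walks}

Let $\Num_G(H_1,\dots,H_r)$ be the total number of subgraphs of $G$, induced or not, that are isomorphic to one of $H_1,\dots,H_r$. Write $C_r$ for the $r$-cycle, $P_2$ for the path with two edges, and $E$ for a single edge. Counting closed walks gives
\begin{equation}
\label{eq:walks}
\Tr(A^3)=6\,\Num_G(C_3),\qquad
\Tr(A^4)=8\,\Num_G(C_4)+4\,\Num_G(P_2)+2\,\Num_G(E).
\end{equation}
All our results are expressed through the parameter
\[
\eps=\eps(G,d)=\frac{\Tr(A^3)}{d}+\frac{\Tr(A^4)}{d^2}.
\]

\subsection{Result for Arbitrary Masks}

\begin{theorem}
\label{thm:main}
If $\eps\le 1/100$, then $\KL(W(G,d)\,\|\,M(G))\le 18\eps$. Consequently, for all $G$ and $d$,
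\[
\TV(W(G,d),M(G))\le 10\sqrt{\eps}.
\]
\end{theorem}

By (\ref{eq:walks}), this has the following asymptotic form.

\begin{corollary}
\label{cor:main}
If $d\gg\Num_G(C_3)$ and $d^2\gg\Num_G(C_4,P_2,E)$, then $\TV(W(G,d),M(G))\to0$.
\end{corollary}

The main theorem of \cite{BBH21}, Theorem 2.5 there, reaches this conclusion from the same two hypotheses together with
\[
d^4\gg\Num_G(K_{1,8})+\log^8 n\cdot\Num_G(K_{1,4},E).
\]
So Corollary~\ref{cor:main} contains it. The corollary also contains the bipartite result \cite[Theorem 2.6]{BBH21}, which assumes $d^2\gg\Num_G(C_4,P_2,E)$ and three further conditions. For example, it gives convergence for $K_n$ when $d\gg n^3$, and for $K_{n,m}$ when $d\gg nm$.

\section{Divergence of Masked Wishart Matrices in Total Variation}
\label{sec:lb}

Neither hypothesis of Corollary~\ref{cor:main} can be weakened, whatever the masks are.

\begin{theorem}
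\label{thm:converse}
If $\TV(W(G,d),M(G))\to0$, then $\eps\to0$. If $\eps\to\infty$, then $\TV(W(G,d),M(G))\to1$.
\end{theorem}

The second statement is proved in \cite[Theorems 3.1 and 3.2]{BBH21} under regularity conditions on $G$. We use the statistics of that paper, with a general anticoncentration inequality in place of its variance computations.

\section{Technical Overview}
\label{sec:overview}

\subsection{Standard Tools}

Besides Pinsker's inequality $2\TV^2\le\KL$ and the lower semicontinuity of $\KL$ under weak convergence, the proof of Theorem~\ref{thm:main} uses three textbook facts.

\paragraph{Gaussian integration by parts.}
If $\xi\sim\cN(0,\Sigma)$ and $f$ is a test function, then
\begin{equation}
\label{eq:ibp}
\E[\xi f(\xi)]=\Sigma\,\E[\nabla f(\xi)].
\end{equation}

\paragraph{The inverse Wishart mean.}
If $B\in\bR^{\ell\times r}$ has i.i.d.\ standard Gaussian entries and $\ell\ge r+2$, then \cite[Section 3.2]{Mui82}
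\begin{equation}
\label{eq:invwishart}
\E\,(B^\top B)^{-1}=\frac{I_r}{\ell-r-1}.
\end{equation}

\paragraph{The logarithmic Sobolev inequality.}
If a random vector $F\in\bR^m$ has a smooth positive density $p$, then \cite{Gro75}
\begin{equation}
\label{eq:lsi}
\KL(\operatorname{Law}(F)\,\|\,\cN(0,I_m))\le\tfrac12\,\E\|F+\nabla\log p(F)\|^2.
\end{equation}

\subsection{Proof Outline}

Given all latent vectors except $X_v$, the inner products on the edges at $v$ are Gaussian, and their covariance is the Gram matrix of the neighbors of $v$. Identity (\ref{eq:ibp}) can then be used in two directions.

Read from left to right, it trades an observed entry for a derivative of the test function. The coefficient is \emph{linear} in the Gram matrix, so we may replace that matrix by its conditional mean given the observed entries. The conditional mean is very close to a multiple of the identity. However, the error multiplies a derivative of the test function, and total variation gives no control of derivatives.

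Read from right to left, the identity removes a derivative at the price of an \emph{inverse} Gram matrix. The conditional mean of this inverse is hard to estimate, but its unconditional mean is simply (\ref{eq:invwishart}).

We use the first direction on half of the rows of $X$ and the second direction on the other half. The first half contributes a small factor, and the second removes the derivative and contributes a factor of constant size. The two factors are independent, so the second moment of their product is immediate. The logarithmic Sobolev inequality then bounds the KL divergence by this second moment.

\section{Proof of the TV Upper Bound}
\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. We may assume that $G$ has an edge and, after deleting them, no isolated vertices. Suppose that $\eps\le1/100$, and set $k=\lceil d/2\rceil$ and $\ell=d-k$. Since
\begin{equation}
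\label{eq:degrees}
D^2\le\sum_i\deg(i)^2=\sum_i (A^2)_{ii}^2\le\Tr(A^4)\le\eps d^2,
\end{equation}
we have $1\le D\le d/10$. Hence
\begin{equation}
\label{eq:room}
k\ge \frac d2>D,\qquad \ell-D-1\ge\frac d2-\frac{5D}{2}\ge\frac d4.
\end{equation}

Let $Y$ consist of the first $k$ rows of $X$, and $Z$ of the last $\ell$ rows. Define vectors in $\bR^{E(G)}$ by
\[
U_{ij}=\la Y_i,Y_j\ra,\qquad V_{ij}=\la Z_i,Z_j\ra,\qquad T=U+V,\qquad F=T/\sqrt d,
\]
so that $F\sim W(G,d)$. Finally, define the $n\times n$ matrix
\[
H=\E\big[\,Y^\top Y-kI_n\,\big|\,U\,\big].
\]
The proof has three steps.
\begin{enumerate}[label=(\arabic*)]
\item Section~\ref{subsec:score} shows that $F$ satisfies the standard Gaussian integration by parts formula, up to an error $R$ controlled by $H$.
\item Section~\ref{subsec:mean} bounds the entries of $H$.
\item Section~\ref{subsec:finish} bounds the KL divergence by $\frac12\E\|R\|^2$ and sums the estimates.
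\end{enumerate}

\subsection{Integrating by Parts in Each Half}
\label{subsec:score}

\begin{lemma}[Approximate Integration by Parts]
\label{lem:score}
There is a random vector $R\in\bR^{E(G)}$ such that, for every test function $f$,
\begin{equation}
\label{eq:score}
\E[Ff(F)]=\E[\nabla f(F)]+\E[Rf(F)],
\end{equation}
and
\[
\E\|R\|^2\le\frac{4}{k^2}\sum_{i,j}(A^2)_{ij}\,\E H_{ij}^2.
\]
\end{lemma}

\begin{proof}
Put $g(t)=f(t/\sqrt d)$. Fix a vertex $v$, and let $H_v$ be the submatrix of $H$ indexed by $N(v)\times N(v)$.

Condition on $Z$ and on $(Y_i)_{i\ne v}$. The only coordinates of $U$ that remain random are $U_{v\bullet}=Y_{N(v)}^\top Y_v$, which is centered Gaussian with covariance $Y_{N(v)}^\top Y_{N(v)}$. By (\ref{eq:ibp}),
\begin{equation}
\label{eq:first-half}
\E[U_{v\bullet}\,g(T)]=\E\big[Y_{N(v)}^\top Y_{N(v)}\nabla_v g(T)\big]=\E\big[(kI+H_v)\nabla_v g(T)\big].
\end{equation}
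The second equality holds because $T$ is a function of $(U,Z)$ and $Z$ is independent of $Y$. Now $T$ is a sum of $d$ i.i.d.\ vectors, one for each row of $X$, and $U$ is the sum of $k$ of them. By symmetry, the left side of (\ref{eq:first-half}) equals $\frac kd\,\E[T_{v\bullet}\,g(T)]$.

Next, condition on $Y$ and on $(Z_i)_{i\ne v}$. In the same way, $V_{v\bullet}$ is centered Gaussian with covariance $\Sigma_v=Z_{N(v)}^\top Z_{N(v)}$. Let $S_v=\Sigma_v^{-1}V_{v\bullet}$. By (\ref{eq:invwishart}) and (\ref{eq:room}),
\begin{equation}
\label{eq:S}
\E[S_vS_v^\top]=\E\,\Sigma_v^{-1}=\frac{I}{\ell-\deg(v)-1}\preceq\frac4d\,I.
\end{equation}
Since $H_v$ is a function of $Y$, we may multiply the conditional form of (\ref{eq:ibp}) by $H_v\Sigma_v^{-1}$ and average. This gives
\[
\E[H_v\nabla_v g(T)]=\E[H_vS_v\,g(T)].
\]
Substitute this into (\ref{eq:first-half}) and multiply by $\sqrt d/k$ to get
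\[
\E[F_{v\bullet}\,f(F)]=\E[\nabla_v f(F)]+\frac{\sqrt d}{k}\,\E[H_vS_v\,f(F)].
\]
Thus (\ref{eq:score}) holds if we set $R_{vj}=\frac{\sqrt d}{k}(H_vS_v)_j$ for each edge $vj$ with $v<j$. As $S_v$ is a function of $Z$, it is independent of $H_v$, and (\ref{eq:S}) yields
\[
\E\|R\|^2\le\frac{d}{k^2}\sum_v\E\|H_vS_v\|^2\le\frac4{k^2}\sum_v\E\|H_v\|_{\HS}^2.
\]
The entry $H_{ij}$ appears in $H_v$ for exactly $(A^2)_{ij}$ vertices $v$, which finishes the proof.
\end{proof}

\subsection{Bounding the Conditional Mean of the Gram Matrix}
\label{subsec:mean}

\begin{lemma}[Entrywise Bounds]
\label{lem:mean}
For all $i,j\in[n]$,
\[
\E H_{ij}^2\le kA_{ij}+2(A^2)_{ij}+\frac{\deg(i)\deg(j)}{k}.
\]
\end{lemma}

\begin{proof}
Let $\Pi_i$ be the orthogonal projection of $\bR^k$ onto the span of $\{Y_u:u\in N(i)\}$. Its rank is $\deg(i)$ almost surely, and $\la Y_i,Y_u\ra=\la\Pi_iY_i,Y_u\ra$ for $u\in N(i)$. By Jensen's inequality, the second moment of a conditional expectation can only increase when we condition on more than $U$. There are three cases.

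\medskip\noindent\emph{Case 1. $ij\in E(G)$.}
Here $H_{ij}=\la Y_i,Y_j\ra$, whose second moment is $k$.

\medskip\noindent\emph{Case 2. $i=j$.}
Condition on $(Y_u)_{u\ne i}$ and $\Pi_iY_i$, which determine $U$. Then $(I-\Pi_i)Y_i$ is a standard Gaussian vector in a subspace of dimension $k-\deg(i)$. So the conditional mean of $\|Y_i\|^2-k$ is $\|\Pi_iY_i\|^2-\deg(i)$. This is a centered $\chi^2$ variable with variance $2\deg(i)=2(A^2)_{ii}$.

\medskip\noindent\emph{Case 3. $i\ne j$ and $ij\notin E(G)$.}
Now $\Pi_i$ and $\Pi_j$ depend only on $(Y_u)_{u\ne i,j}$. Condition on these vectors and on $\Pi_iY_i$ and $\Pi_jY_j$, which together determine $U$. Then $(I-\Pi_i)Y_i$ and $(I-\Pi_j)Y_j$ are independent and centered, so the conditional mean of $\la Y_i,Y_j\ra$ is $Y_i^\top\Pi_i\Pi_jY_j$. Therefore
\[
\E H_{ij}^2\le\E\big(Y_i^\top\Pi_i\Pi_jY_j\big)^2=\E\|\Pi_i\Pi_j\|_{\HS}^2=\E\Tr(\Pi_i\Pi_j).
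\]
Let $Q$ be the projection onto the span of the vectors of the $r=(A^2)_{ij}$ common neighbors of $i$ and $j$. Given these $r$ vectors, $\Pi_i-Q$ and $\Pi_j-Q$ are independent projections onto subspaces of $\ker Q$, because the remaining neighbors of $i$ and $j$ form disjoint sets. Their laws are invariant under the orthogonal group of $\ker Q$. Hence the conditional mean of $\Pi_i-Q$ is $\frac{\deg(i)-r}{k-r}(I-Q)$, and likewise for $j$. It follows that
\[
\E\Tr(\Pi_i\Pi_j)=r+\frac{(\deg(i)-r)(\deg(j)-r)}{k-r}\le r+\frac{\deg(i)\deg(j)}{k},
\]
where we used $\frac{\deg(i)-r}{k-r}\le\frac{\deg(i)}{k}$, valid since $\deg(i)<k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{subsec:finish}

The next lemma is the logarithmic Sobolev inequality, restated so that we need not check the smoothness of the density of $F$.

\begin{lemma}
\label{lem:lsi}
Let $F,R\in\bR^m$ be square-integrable random vectors that satisfy (\ref{eq:score}) for every test function $f$. Then $\KL(\operatorname{Law}(F)\,\|\,\cN(0,I_m))\le\frac12\E\|R\|^2$.
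\end{lemma}

\begin{proof}
Let $\xi\sim\cN(0,I_m)$ be independent of $(F,R)$, and let $\varphi_t$ be the density of $\sqrt t\,\xi$. Then $F_t=F+\sqrt t\,\xi$ has the smooth positive density $p_t(x)=\E\varphi_t(x-F)$. Taking $f(y)=\varphi_t(x-y)$ in (\ref{eq:score}) gives $\nabla p_t(x)=\E[(R-F)\varphi_t(x-F)]$. By Bayes' rule $\nabla\log p_t(F_t)=\E[R-F\mid F_t]$, and so
\[
F_t+\nabla\log p_t(F_t)=\E[R+\sqrt t\,\xi\mid F_t].
\]
By (\ref{eq:lsi}) and Jensen's inequality, $\KL(\operatorname{Law}(F_t)\,\|\,\cN(0,I_m))\le\frac12(\E\|R\|^2+tm)$. Let $t\to0$ and use lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\sum_{i,j}(A^2)_{ij}A_{ij}=\Tr(A^3)$ and $\sum_{i,j}(A^2)_{ij}^2=\Tr(A^4)$. By Cauchy--Schwarz and (\ref{eq:degrees}),
\[
\sum_{i,j}(A^2)_{ij}\deg(i)\deg(j)\le\Tr(A^4)^{1/2}\sum_i\deg(i)^2\le\Tr(A^4)^{3/2}.
\]
Lemmas~\ref{lem:score}, \ref{lem:mean} and \ref{lem:lsi}, together with $k\ge d/2$, now give
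\[
\KL(W(G,d)\,\|\,M(G))\le\frac{2\Tr(A^3)}{k}+\frac{4\Tr(A^4)}{k^2}+\frac{2\Tr(A^4)^{3/2}}{k^3}\le16\eps+16\eps^{3/2}\le18\eps.
\]
By Pinsker's inequality, $\TV(W(G,d),M(G))\le3\sqrt\eps$ when $\eps\le1/100$. When $\eps>1/100$, the bound $10\sqrt\eps$ exceeds $1$ and holds trivially.
\end{proof}

\section{Proof of the TV Lower Bounds}
\label{sec:lb-proof}

We use the inequality of Carbery and Wright \cite[Theorem 8]{CW01} in the following form. There is an absolute constant $C$ such that every nonzero polynomial $P$ of degree at most $8$ in i.i.d.\ standard Gaussians satisfies
\begin{equation}
\label{eq:cw}
\bP\big(|P|\le t\,(\E P^2)^{1/2}\big)\le Ct^{1/8}\qquad\text{for all }t>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Assume that $G$ has an edge, and write $\mu=W(G,d)$ and $\nu=M(G)$. To each triangle, 4-cycle, 2-path and edge of $G$, attach the polynomial $h$ shown below, where $e_1,e_2,\dots$ are its edges. These are the summands of the statistics in \cite[Section 3]{BBH21}.
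\[
\begin{array}{c|c|c|c}
\text{subgraph}&h(x)&\E_\nu h^2&\E_\mu h\\ \hline
C_3&x_{e_1}x_{e_2}x_{e_3}&1&d^{-1/2}\\
C_4&x_{e_1}x_{e_2}x_{e_3}x_{e_4}&1&1/d\\
P_2&(x_{e_1}^2-1)(x_{e_2}^2-1)&4&2/d\\
E&x_{e_1}^4-6x_{e_1}^2+3&24&6/d
\end{array}
\]
They are distinct products of Hermite polynomials, so they are centered and orthogonal under $\nu$. To check the last column, note that the product of the inner products around a cycle has mean $\Tr(I_d)=d$. Also, given $X_v$, the entries at $v$ are i.i.d.\ $\cN(0,s)$ with $s=\|X_v\|^2/d$. The last two means are therefore $\E(s-1)^2$ and $3\E(s-1)^2$, where $\E(s-1)^2=2/d$.

Summing over all these polynomials, set
\[
\eta=\sum_h\frac{(\E_\mu h)^2}{\E_\nu h^2},\qquad
q=\frac1{\sqrt\eta}\sum_h\frac{\E_\mu h}{\E_\nu h^2}\,h,\qquad
\sigma^2=\E_\mu q^2.
\]
Then $\E_\nu q=0$, $\E_\nu q^2=1$ and $\sigma\ge\E_\mu q=\sqrt\eta$. By (\ref{eq:walks}), $\eta\ge\eps/8$.

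Under $\mu$, the statistic $q$ is a polynomial of degree at most $8$ in the entries of $X$. Chebyshev's inequality and (\ref{eq:cw}) give
\begin{equation}
\label{eq:tvlb}
\TV(\mu,\nu)\ge\nu(|q|\le\sqrt\sigma)-\mu(|q|\le\sqrt\sigma)\ge1-\sigma^{-1}-C\sigma^{-1/16}.
\end{equation}
If $\eps\to\infty$, then $\sigma\to\infty$, and so $\TV(\mu,\nu)\to1$. If $\TV(\mu,\nu)\to0$, then (\ref{eq:tvlb}) shows that $\sigma$ is bounded. Applying Cauchy--Schwarz with the measure $|\mu-\nu|\le\mu+\nu$, we conclude that
\[
\eps/8\le\eta=(\E_\mu q-\E_\nu q)^2\le2\,\TV(\mu,\nu)\,(\sigma^2+1)\to0.\qedhere
\]
\end{proof}

\end{document}
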